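# The minimum size of a maximal $k$-wise intersecting family, to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Kleitman asked for the minimum size $f_k(n)$ of a maximal $k$-wise intersecting family of subsets of $[n]$. We prove that
$$f_k(n)=\bigl(k+4\log_2k+O(\log\log k)\bigr)\,2^{n/(k-1)}$$
whenever $n$ is a sufficiently large multiple of $k-1$, and we prove a corresponding result for all other large $n$. The coefficient was previously known only up to a factor of about $4$.

## 1. Introduction

A family of subsets of $[n]$ is *$k$-wise intersecting* if any $k$ of its members, not necessarily distinct, have a common element. It is *maximal* if no strictly larger family on $[n]$ has this property. Erdős and Kleitman [5] asked for the minimum size $f_k(n)$ of such a maximal family.

### Previous results

Balogh, Chen, Hendrey, Lund, Luo, Tompkins and Tran [1] determined $f_3(n)$ for large $n$. Janzer [9] showed that $f_k(n)=\Theta_k(2^{n/(k-1)})$ for every $k$. For $k\ge4$ and $n$ a large multiple of $k-1$, the following bounds on the coefficient are known.

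* Janzer's construction gives $f_k(n)\le (k-1)2^{k-3}\,2^{n/(k-1)}$.
* Luo [11] reduced the leading term of the upper bound to $(4k-10)\,2^{n/(k-1)}$.
* A theorem of Ellis and Sudakov [4, Proposition 9] gives $f_k(n)\ge(k-1-o(1))\,2^{n/(k-1)}$. Together with [9, Lemma 1.2], it also shows that the coefficient $k-1$ is not attained (cf. [1, Section 4]).

### New results

Throughout, $r=k-1$ and logarithms are to base $2$. Let $g(N)$ be the minimum of $2^{n_1}+\dots+2^{n_r}$ over nonnegative integers with sum $N$. The minimum is attained when the $n_i$ are as equal as possible, so
$$g(qr+t)=(r+t)2^q\quad(0\le t<r),\qquad g(N+1)-g(N)=2^{\lfloor N/r\rfloor}. \tag{1}$$

**Theorem 1.** There is an absolute constant $C$ such that, for every $k\ge5$ and every $n\ge n_0(k)$,
$$g\bigl(n+\lfloor4\log k-C\log\log k\rfloor\bigr)\le f_k(n)\le g\bigl(n+\lceil4\log k+C\log\log k\rceil\bigr).$$
In particular, if also $k-1$ divides $n$, then
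$$f_k(n)=\bigl(k+4\log k+O(\log\log k)\bigr)\,2^{n/(k-1)},$$
with an absolute implied constant.

For large $k$ this improves both the upper and the lower bound, and it determines the first two terms of the coefficient. We have not optimised $C$, and we claim no improvement of the upper bound for small $k$. The lower bound improves for every $k\ge4$.

**Theorem 2.** For fixed $k\ge4$ and $n\to\infty$, we have $f_k(n)\ge(1-o(1))\,g(n+1)$. In particular, $f_k(n)\ge(k-o(1))\,2^{n/(k-1)}$ when $k-1$ divides $n$.

Section 2 gives the construction. Section 3 proves a structure theorem for all maximal families of size $O(2^{n/r})$. Section 4 deduces the lower bounds from it.

### Passing to complements

As in [1, 9], we work with complements. Call $\mathcal F\subseteq2^{[n]}$ *admissible* if no $r+1$ of its members, with repetition allowed, have union $[n]$. Call it *saturated* if it is maximal admissible. Then $f_k(n)$ is the minimum size of a saturated family.

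A saturated family is a down-set containing $\emptyset$. By maximality,
$$Y\notin\mathcal F\quad\Longrightarrow\quad[n]\setminus Y\text{ is a union of }r\text{ members of }\mathcal F. \tag{2}$$

## 2. The construction

We build an admissible family all of whose admissible extensions are small. It has $r-2$ ordinary blocks $B_i=A_i\cup S_i$, with $S_i$ small, and two helper blocks, each of which can take over one of the sets $S_i$. A control set $Q$ of size $O(\log\log r)$ prevents unintended covers.

Let $r\ge4$, $m=r-2$ and $\ell=\lceil\log r\rceil$. Using binary expansions, choose a family $\mathcal I$ of at most $2\ell$ nonempty proper subsets of $[m]$ such that, for each ordered pair $i\ne j$, some $I\in\mathcal I$ has $i\in I$ and $j\notin I$.

The ground set will be the disjoint union of
$$A_\alpha,\ A_\beta,\ A_1,\dots,A_m,\ S_1,\dots,S_m,\ Q.$$
All these sets have at least two elements. Their sizes are chosen later.

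### Patterns

Each row of the table below describes a *pattern* with two, three or four *roles*. There are patterns $P_1(I),P_2(I),P_3(I)$ for each $I\in\mathcal I$, and in these rows $i$ ranges over $I$ and $j$ over $[m]\setminus I$. In the other rows $i$ ranges over $[m]$. There are seven copies $P_7(1),\dots,P_7(7)$ of the last pattern. The notation $X^-$ means $X$ with one arbitrary element deleted.

| Pattern | Role 1 | Role 2 | Role 3 | Role 4 |
|---|---|---|---|---|
| $P_1(I)$ | $A_\alpha\cup S_i$ | $A_\beta\cup S_j$ | $A_i^-$ | $A_j^-$ |
| $P_2(I)$ | $A_\alpha\cup S_i$ | $A_\beta\cup S_j^-$ | $A_i^-$ | $A_j$ |
| $P_3(I)$ | $A_\alpha\cup S_i^-$ | $A_\beta\cup S_j^-$ | $A_i$ | $A_j$ |
| $P_4$ | $A_\alpha^-\cup S_i$ | $A_\beta$ | $A_i^-$ | |
| $P_5$ | $A_\alpha\cup S_i$ | $A_\beta^-$ | $A_i^-$ | |
| $P_6$ | $A_\alpha^-$ | $A_\beta^-$ | | |
| $P_7(h)$ | $A_\alpha\cup S_i^-$ | $A_\beta$ | $A_i^-$ | |

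The number of patterns is $p\le6\ell+10$.

### The control set

The elements of $Q$ are functions $x$ that assign to each pattern $P$ one of its roles $x(P)$. We use the standard random construction of independent families (cf. Kleitman and Spencer [10]).

**Lemma 3.** There is a set $Q$ of $O(\log\log r)$ such functions with the following properties.

* **(Q1)** If one role is prescribed in each of at most six distinct patterns, then some $x\in Q$ takes all the prescribed values.
* **(Q2)** For every $x\in Q$ there is an $h$ with $x(P_7(h))=1$.

*Proof.* A prescription as in (Q1) leaves some $P_7(h)$ free. So a uniformly random function satisfies both the prescription and the condition in (Q2) with probability at least $4^{-7}$. There are at most $(4p)^6$ nonempty prescriptions. Take $\lceil6\cdot4^7\ln(4p)\rceil+1$ independent random functions and discard those violating (Q2). By the union bound, (Q1) holds with positive probability. ∎

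The *label* of role $a$ of pattern $P$ is $Q(P,a)=\{x\in Q:x(P)=a\}$. The labels of any one pattern partition $Q$.

### The generators

The *generators* are the following sets.

* The *base sets* $B_i=A_i\cup S_i$, for $i\in[m]$.
* For each role $a$ of each pattern $P$, all sets $X\cup Q(P,a)$, where $X$ has the form shown in the table. There is one exception: in role 1 of $P_7(h)$ we use the sets $X\cup Q(P_7(h),1)^-$ instead.

We regard each non-base generator as tagged with its pattern and role. Each generator meets exactly one set $A_u$, where $u\in\{\alpha,\beta\}\cup[m]$, and we call $u$ its *type*. Generators of type $\alpha$ or $\beta$ are *helpers*.

**Lemma 4.** The family of generators is admissible.

*Proof.* Suppose that a list of $r+1$ generators covers the ground set. All $r$ types must occur, so one type is *doubled* and each other type occurs once. We use two observations.

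1. A generator in the list that involves $A_u^-$ has the doubled type, since the missing point of $A_u$ must be covered.
2. Only $B_i$ and helpers can meet $S_i$, and no generator meets two of the sets $S_i$.

The list has at most three helpers. By observation 2 it contains at least $m-3$ base sets, and hence at most six other generators.

Suppose that every pattern represented in the list has a role that is not represented. Prescribe one such role in each of these at most six patterns. Then (Q1) gives an uncovered point of $Q$. Hence some pattern $P$ has all its roles represented. Fix one generator in the list for each role of $P$.

*Case $P=P_1(I),P_4,P_5$ or $P_6$.* Observation 1 shows that two different types are doubled, which is impossible.

*Case $P=P_2(I)$.* The type $i\in I$ of the role 3 generator is doubled. So the only helpers are the generators in roles 1 and 2. The role 4 generator has some type $j\notin I$ and is the only generator of that type, so $B_j$ is absent. The role 1 helper misses $S_j$, and the role 2 helper does not contain all of $S_j$. Thus $S_j$ is not covered.

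*Case $P=P_3(I)$.* Let $i\in I$ and $j\notin I$ be the types in roles 3 and 4. The four fixed generators leave a point of $S_i$ and a point of $S_j$ uncovered. At most one further generator has its type in $\{\alpha,\beta,i,j\}$. By observation 2, one of the two points remains uncovered.

*Case $P=P_7(h)$.* The type of the role 3 generator is doubled, so the only helpers are those in roles 1 and 2. Their union contains no whole set $S_i$, so all $m$ base sets occur. These and the three fixed generators make up the entire list. The point deleted from $Q(P,1)$ is therefore uncovered.

Each case gives a contradiction. ∎

Let $\mathcal F$ be any saturated family containing the generators.

**Lemma 5.** Every member of $\mathcal F$ is contained, for some $i\in[m]$, in one of
$$B_i,\qquad A_i\cup Q,\qquad A_\alpha\cup S_i\cup Q,\qquad A_\beta\cup S_i\cup Q.$$

*Proof.* Take one generator for each role of a pattern, using the same indices $i,j$ throughout the row. Add the base sets whose indices do not appear in the row. This gives $r$ generators that cover everything except the deleted points. By admissibility, no member of $\mathcal F$ contains all these deleted points.

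Hence every $F\in\mathcal F$ has the following properties.

* By $P_1,P_2,P_3$ and the choice of $\mathcal I$, the set $F$ meets at most one $B_i$.
* By $P_4,P_5,P_6$, it meets at most one of $A_\alpha$, $A_\beta$ and $A_1\cup\dots\cup A_m$.
* By $P_7$ and (Q2), it does not meet all three of $A_i,S_i,Q$, for any $i$.

If $F$ meets some $A_i$ with $i\in[m]$, it follows that $F\subseteq B_i$ or $F\subseteq A_i\cup Q$. Otherwise $F$ lies in a set of one of the last two forms. ∎

### Proof of the upper bound in Theorem 1

Put $s=\ell+|Q|$ and $D=4\ell+3|Q|$. Write $n+D=n_1+\dots+n_m+n_\alpha+n_\beta$, with the $r$ summands as equal as possible. Choose
$$|S_i|=s,\qquad |A_i|=n_i-s\quad(i\in[m]),\qquad |A_u|=n_u-2s\quad(u=\alpha,\beta).$$
For large $n$ all these sizes are at least two. The ground set has $n+D-4s+|Q|=n$ elements.

Since $m\le r\le2^\ell$, Lemma 5 gives
$$|\mathcal F|\le\sum_{i=1}^m(1+2^{-\ell})2^{n_i}+m2^{-\ell}\bigl(2^{n_\alpha}+2^{n_\beta}\bigr)\le\Bigl(1+\frac1r\Bigr)g(n+D)\le g(n+D+2).$$
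The last step uses (1). As $D=4\log k+O(\log\log k)$, the upper bound follows. ∎

## 3. A structure theorem for small saturated families

Call a partition $(C_1,\dots,C_r)$ of $[n]$ *$\varepsilon$-good* for $\mathcal F$ if, for each $i$, at least a $1-\varepsilon$ fraction of the subsets of $C_i$ lie in $\mathcal F$.

**Theorem 6.** Fix $r\ge2$, $K\ge1$ and $\varepsilon>0$, and let $n$ be sufficiently large. Let $\mathcal F$ be saturated with $|\mathcal F|\le K2^{n/r}$, and let $U\subseteq[n]$ satisfy $|U|\ge1.95\,n/r$. Then there is an $\varepsilon$-good partition $(C_1,\dots,C_r)$ such that $C_i\setminus U\in\mathcal F$ for every $i$.

We first find such a partition of all but boundedly many points (Lemma 8). We then remove the exceptional points.

### A consequence of Friedgut's theorem

Let $\mu_p$ be the measure under which each point of a finite set $V$ is chosen independently with probability $p$. For $\mathcal D\subseteq2^V$, let $I_p(\mathcal D)$ be the $\mu_p$-expected number of points whose addition or removal changes membership in $\mathcal D$. We use two standard results.

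* **The Margulis–Russo formula** [12]. For a down-set $\mathcal D$, we have $\frac{d}{dp}\mu_p(\mathcal D)=-I_p(\mathcal D)$.
* **Friedgut's junta theorem** [7] (see also [3]). For each $\eta>0$ there is a $\kappa$ with the following property. If $p\in[1/2,2/3]$ and $I_p(\mathcal D)\le6$, then $\mu_p(\mathcal D\triangle\mathcal J)\le\eta$ for some family $\mathcal J$ whose membership depends on at most $\kappa$ coordinates.

The following way of combining them goes back to Dinur and Safra [3].

**Lemma 7.** For $\delta,\varepsilon\in(0,1)$ there is a $\kappa$ with the following property. If $\mathcal D\subseteq2^V$ is a down-set with $\mu_{2/3}(\mathcal D)\ge\delta$, then there is $J\subseteq V$ with $|J|\le\kappa$ such that at least a $1-\varepsilon$ fraction of the subsets of $V\setminus J$ lie in $\mathcal D$.

*Proof.* By the mean value theorem, $I_p(\mathcal D)\le6$ for some $p\in[1/2,2/3]$. Also $\mu_p(\mathcal D)\ge\delta$. Apply Friedgut's theorem with $\eta=\varepsilon\delta/2$, and let $J$ be the set of coordinates on which $\mathcal J$ depends. Then $\mu_p(\mathcal J)\ge\delta/2$, so $\mu_p(\mathcal J\setminus\mathcal D)\le\varepsilon\mu_p(\mathcal J)$.

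Hence, for some $A\subseteq J$, the family $\{Y\subseteq V\setminus J:A\cup Y\in\mathcal D\}$ has $\mu_p$-measure at least $1-\varepsilon$. Since $\mathcal D$ is a down-set, this remains true when $A$ is replaced by $\emptyset$ and $p$ by $1/2$. ∎

### Colouring all but boundedly many points

For the rest of this section, $\mathcal F$ is as in Theorem 6 and $\rho=K^r$. A colouring $\sigma:X\to[r]$ of a set $X\subseteq[n]$ is *proper* if all its colour classes lie in $\mathcal F$. Restrictions of proper colourings are proper. If $N(X)$ is the number of proper colourings of $X$, then
$$\sum_{X\subseteq[n]}N(X)\le|\mathcal F|^r\le\rho2^n. \tag{3}$$

**Lemma 8.** For $\varepsilon\in(0,1)$ there is $\kappa=\kappa(r,K,\varepsilon)$ such that the following holds for large $n$. For each $V\subseteq[n]$ with $|V|\ge1.9\,n/r$, there are a set $J\subseteq V$ with $|J|\le\kappa$ and a map $\gamma:[n]\setminus J\to[r]$ such that $\gamma$ is proper on $[n]\setminus V$ and on at least a $1-\varepsilon$ fraction of the subsets of $[n]\setminus J$.

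The proof uses plurality decoding, an idea from direct product testing [2, 8].

*Proof.* Let $X$ be the union of $[n]\setminus V$ and a uniformly random subset of $V$. Independently, let $Z,Z'$ be two independent $\mu_{3/4}$-random subsets of $V$. Put $W=X\cup Z$ and $W'=X\cup Z'$.

**Step 1: $X$ usually has few proper colourings.** Obtain $X'$ from $X$ by deleting each point of $[n]\setminus V$ independently with probability $1/2$. Then $X'$ is a uniformly random subset of $[n]$.

Fix $X$ with $N(X)>0$, and let $\sigma$ be a uniformly random proper colouring of $X$. As in the proof of Shearer's inequality, the chain rule for entropy gives, for each value of $X'$,
$$\log N(X')\ge H(\sigma|_{X'})\ge\sum_{x\in X'}H\bigl(\sigma(x)\,\big|\,\sigma|_{X\cap[x-1]}\bigr).$$
Each point of $X$ lies in $X'$ with probability at least $1/2$. So $\mathbb E[\log N(X')\mid X]\ge\frac12\log N(X)$, and Jensen's inequality gives $\mathbb E[N(X')\mid X]\ge N(X)^{1/2}$.

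By (3), $\mathbb E\,N(X)^{1/2}\le\rho$. Setting $M=16\rho^2$, we obtain
$$\mathbb P(N(X)>M)\le1/4. \tag{4}$$

**Step 2: $W$ almost always has a proper colouring.** The set $[n]\setminus W$ is a $\mu_{1/8}$-random subset of $V$. With probability $1-o(1)$ it has size $(1/8+o(1))|V|$. The binary entropy of $1/8$ exceeds $0.54$, so each set of such a size has probability at most $2^{-0.54|V|}\le2^{-1.02n/r}$.

Thus $\mathbb P([n]\setminus W\in\mathcal F)=o(1)$. By (2), $W$ has a proper colouring with probability $1-o(1)$. For every set $W$ that has one, fix a proper colouring $c_W$.

**Step 3: choosing $X$ and a colouring of it.** When $c_W$ and $c_{W'}$ both exist, let $\Delta$ be the number of points of $W\cap W'$ at which they differ. For a value of $X$ and a proper colouring $\sigma$ of $X$, define
$$a(X,\sigma)=\mathbb P_Z(c_W\text{ exists and extends }\sigma),$$
$$b(X,\sigma)=\mathbb E_{Z,Z'}\bigl[\Delta\cdot\mathbf 1\{c_W,c_{W'}\text{ both exist and extend }\sigma\}\bigr].$$
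Step 2 gives $\mathbb E_X\sum_\sigma a(X,\sigma)=1-o(1)$.

Conditionally on $(W,W')$, the points of $W\cap W'$ lie in $X$ independently, each with probability at least $1/2$. So $c_W$ and $c_{W'}$ agree on $X$ with conditional probability at most $2^{-\Delta}$. Since $\Delta2^{-\Delta}\le1$, we get $\mathbb E_X\sum_\sigma b(X,\sigma)\le1$.

Each of the following classes of pairs $(X,\sigma)$ therefore contributes at most $1/4$ to $\mathbb E_X\sum_\sigma a(X,\sigma)$:

* pairs with $N(X)>M$, by (4);
* pairs with $N(X)\le M$ and $a<1/(4M)$;
* pairs with $b>4a$.

Hence we can fix a pair $(X,\sigma)$ with $a\ge1/(4M)$ and $b\le4a$.

**Step 4: plurality decoding.** With $X$ fixed, let $\nu$ be the law of $W$ conditioned on $c_W$ existing and extending $\sigma$. Put
$$\pi_x(i)=\nu(x\in W,\ c_W(x)=i),\qquad \pi_x=\sum_i\pi_x(i).$$
Let $\gamma(x)$ be a colour maximising $\pi_x(i)$. Then $\gamma$ extends $\sigma$. Computing the expectation of $\Delta$ for two independent samples from $\nu$ gives
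$$16M\ge\frac b{a^2}=\sum_x\sum_i\pi_x(i)\bigl(\pi_x-\pi_x(i)\bigr)\ge\sum_x\pi_x\bigl(\pi_x-\pi_x(\gamma(x))\bigr). \tag{5}$$

Let $\Lambda=\{x:\pi_x<1/2\}$, which is a subset of $V\setminus X$. The variable $|Z\cap\Lambda|$ has mean $3|\Lambda|/4$ and variance $3|\Lambda|/16$. On an event of probability $a$, its conditional mean is at most $|\Lambda|/2$. Hence $a(|\Lambda|/4)^2\le3|\Lambda|/16$, and so $|\Lambda|\le3/a\le12M$.

Call $x\in W$ an *error* if $c_W(x)\ne\gamma(x)$. There are no errors in $X$. By (5), the expected number of errors under $\nu$ is at most $32M+|\Lambda|\le44M$. So, with probability at least $a/2\ge1/(8M)$ over $Z$, the colouring $c_W$ exists, extends $\sigma$, and has at most $88M$ errors.

**Step 5: removing the errors.** Let $V'=[n]\setminus X$, a subset of $V$, and consider the down-set
$$\mathcal D=\{Y\subseteq V':\gamma\text{ is proper on }X\cup Y\}.$$
Delete each point of $Z\cap V'$ independently with probability $1/9$. The result is a $\mu_{2/3}$-random subset of $V'$. In the event described at the end of Step 4, it belongs to $\mathcal D$ whenever all errors are deleted. Thus $\mu_{2/3}(\mathcal D)\ge9^{-88M}/(8M)$.

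Lemma 7 gives a set $J\subseteq V'$ of bounded size such that at least a $1-\varepsilon$ fraction of the subsets of $V'\setminus J$ lie in $\mathcal D$. The map $\gamma$ is proper on every set whose intersection with $V'$ lies in $\mathcal D$. It is also proper on $X$, which contains $[n]\setminus V$. So its restriction to $[n]\setminus J$ is as required. ∎

### Proof of Theorem 6

We may assume $\varepsilon\le1/4$, and it suffices to find a $2\varepsilon$-good partition. Let $\kappa$ be given by Lemma 8, and let $T$ be a large constant depending only on $r,K,\varepsilon$.

For $s=1,\dots,T$, apply Lemma 8 with $V=U\setminus(J_1\cup\dots\cup J_{s-1})$ to obtain $J_s$ and $\gamma_s$. This is possible for large $n$. The sets $J_s\subseteq U$ are pairwise disjoint, and each $\gamma_s$ is proper on $[n]\setminus U$. Extend $\gamma_s$ to $[n]$ by giving it the value $0$ on $J_s$.

Let $\Omega_s$ be the set of proper colourings obtained by restricting $\gamma_s$ to a subset of $[n]\setminus J_s$. Then $2^{n-\kappa-1}\le|\Omega_s|\le2^n$. By (3) and the Cauchy–Schwarz inequality,
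$$\sum_{s,s'}|\Omega_s\cap\Omega_{s'}|\ge2\theta T^22^n,\qquad\text{where }\theta=2^{-2\kappa-3}/\rho.$$
So there is an $s_0$ such that $|\Omega_s\cap\Omega_{s_0}|\ge\theta2^n$ for at least $\theta T$ indices $s$. The domain of a colouring in $\Omega_s\cap\Omega_{s_0}$ avoids the set $D_s=\{x:\gamma_s(x)\ne\gamma_{s_0}(x)\}$. Hence $|D_s|\le\log(1/\theta)$ for these indices.

By the sunflower lemma [6], every sufficiently long sequence of sets of bounded size has a long subsequence whose pairwise intersections are all equal. Apply this to the sets $D_s$, and let $D_*$ be the common intersection. By the pigeonhole principle, pass to a further subsequence on which all the $\gamma_s$ agree on $D_*$. Call the resulting indices *selected*. Their number tends to infinity with $T$, independently of $n$.

Let $\gamma$ take these common values on $D_*$ and agree with $\gamma_{s_0}$ elsewhere. For selected $s$, the sets $\{x:\gamma_s(x)\ne\gamma(x)\}=D_s\setminus D_*$ are pairwise disjoint.

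Suppose that a selected $s$ has a point $x$ with $\gamma_s(x)\notin\{0,\gamma(x)\}$. At least $(1/2-\varepsilon)2^{n-|J_s|}\ge2^{n-\kappa-2}$ members of $\Omega_s$ have $x$ in their domain. None of them lies in $\Omega_{s'}$ for another selected $s'$, since $\gamma_{s'}(x)=\gamma(x)$. By (3), there are at most $\rho2^{\kappa+2}$ such indices $s$.

Discard them, and let $\Sigma$ be the set of remaining selected indices. For $T$ large enough, $|\Sigma|\ge2^\kappa/\varepsilon^2$. For each $s\in\Sigma$ we have $\gamma=\gamma_s$ outside $J_s$. Since the $J_s$ are disjoint and $|\Sigma|\ge2$, the map $\gamma$ never takes the value $0$. It is also proper on $[n]\setminus U$.

Finally, let $X$ be a uniformly random subset of $[n]$, and let $E$ be the event that $\gamma$ is not proper on $X$. For each $s\in\Sigma$ we have $\mathbb P(E\mid X\cap J_s=\emptyset)\le\varepsilon$. Put
$$\phi=\frac1{|\Sigma|}\sum_{s\in\Sigma}2^{|J_s|}\,\mathbf 1\{X\cap J_s=\emptyset\}.$$
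The summands are independent, with mean $1$ and variance at most $2^\kappa$. Therefore
$$\mathbb P(E)\le\mathbb E[\phi\mathbf 1_E]+\mathbb E|\phi-1|\le\varepsilon+\sqrt{2^\kappa/|\Sigma|}\le2\varepsilon.$$
The colour classes of $\gamma$ form the required partition. ∎

## 4. The lower bounds

Write $n=qr+t$ with $0\le t<r$. The *weight* of a family $\mathcal A$ is $w(\mathcal A)=2^{-q}|\mathcal A|$. For a set $C$, put $d(C)=|C|-q$, so that its power set has weight $2^{d(C)}$.

For a partition $\mathcal C$ of $[n]$ into $r$ parts, define its *excess* by
$$\xi(\mathcal C)=\sum_{C\in\mathcal C}2^{d(C)}-(r+t)=\sum_{C\in\mathcal C}\bigl(2^{d(C)}-1-d(C)\bigr).$$
For every integer $d$ we have $2^d-1-d\ge0$. For $d<0$ we have $2^d-1-d\ge|d|/2$.

### Proof of Theorem 2

Fix $r\ge3$ and $\eta\in(0,1)$. Suppose that $n$ is large and that $\mathcal F$ is saturated with $w(\mathcal F)\le r+t+1-\eta$. We derive a contradiction. Here *good* means $\varepsilon$-good with $\varepsilon=\eta/(10r)$.

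The power sets of the parts of a partition share only $\emptyset$. So a good partition $\mathcal C$ satisfies $(1-\varepsilon)(r+t+\xi(\mathcal C))\le w(\mathcal F)+o(1)$, which gives $\xi(\mathcal C)<1$. There are then two possibilities.

* $\xi(\mathcal C)=0$, and every part has $d\in\{0,1\}$.
* $\xi(\mathcal C)=1/2$, one part has $d=-1$, and every other part has $d\in\{0,1\}$.

Theorem 6 with $U=[n]$ gives a good partition. Suppose it is the only one, up to the order of its parts. Given any part, apply Theorem 6 with $U$ the union of two other parts. This shows that the given part lies in $\mathcal F$. Then $r$ members of $\mathcal F$ cover $[n]$, which is impossible.

So there are distinct good partitions $\mathcal B$ and $\mathcal C$, and we may assume $\xi(\mathcal B)\ge\xi(\mathcal C)$. Call a part of $\mathcal C$ *crossing* if it is contained in no part of $\mathcal B$. There is at least one crossing part.

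Let $C$ be crossing. The fraction of its subsets that lie inside a part of $\mathcal B$ is at most $\sum_{B\in\mathcal B}2^{-|C\setminus B|}$. This is at most $1/2+o(1)$, because at most one $B$ contains more than half of $C$. Hence the union of the power sets of all parts of $\mathcal B$ and $\mathcal C$ has weight at least
$$r+t+\xi(\mathcal B)+\frac12\sum_{C\text{ crossing}}2^{d(C)}-o(1). \tag{6}$$

We check that (6) is at least $r+t+1-o(1)$.

* Suppose there are at least two crossing parts. If $\xi(\mathcal B)=0$, then all of them have $d\ge0$. If $\xi(\mathcal B)=1/2$, then at least one of them has $d\ge0$. Either case suffices.
* Suppose there is exactly one crossing part $C$. The other $r-1$ parts of $\mathcal C$ miss some $B\in\mathcal B$, so $C$ properly contains $B$. Then $\frac12 2^{d(C)}\ge2^{d(B)}\ge1-\xi(\mathcal B)$.

The members of this union that are not in $\mathcal F$ have weight at most $4r\varepsilon=0.4\eta$. This contradicts the assumed bound on $w(\mathcal F)$. Since $g(n+1)=(r+t+1)2^q$, the theorem follows. ∎

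### Proof of the lower bound in Theorem 1

By Theorem 2, and by increasing the constant in Theorem 1, we may assume that $r$ exceeds a large absolute constant. Let $n$ be large in terms of $r$, and let $\mathcal F$ be saturated. We may assume $|\mathcal F|\le g(n+\lceil4\log r\rceil)$. With $L=10\log r$, (1) then gives
$$w(\mathcal F)\le r+t+L-1\le3r.$$
In this proof *good* means $\varepsilon$-good with $\varepsilon=1/(10r)$. Theorem 6 applies with $K=3r$.

The aim is to find a good partition in which at most four parts fall short of size $q$ by about $4\log r$ points in total. The other parts must make up this deficit.

**Step 1: sizes of parts.** Let $\mathcal C$ be good. The members of $\mathcal F$ that lie inside a part of $\mathcal C$ have weight at least $(1-\varepsilon)\sum_C2^{d(C)}-r2^{-q}$. Hence $\sum_C2^{d(C)}\le4r$, and
$$w\bigl(\{F\in\mathcal F:F\text{ lies inside a part of }\mathcal C\}\bigr)\ge\sum_{C\in\mathcal C}2^{d(C)}-1. \tag{7}$$
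It follows that $\xi(\mathcal C)\le L$, and so
$$\sum_{C\in\mathcal C:\ d(C)<0}|d(C)|\le2L. \tag{8}$$
In particular, all parts of good partitions have size $q+O_r(1)$. Thus no part of a good partition contains two parts of another. Also, the union of two parts of a good partition is large enough to serve as $U$ in Theorem 6.

Use Theorem 6 with $U=[n]$ to fix a good partition $\mathcal B=(B_1,\dots,B_r)$. Call its parts *blocks*. Let $\mathcal E$ consist of the members of $\mathcal F$ that meet at least two blocks. By (7), $w(\mathcal E)\le L$.

**Step 2: every good partition $\mathcal C$ has all but at most $20L$ of the blocks as parts.** Call $C\in\mathcal C$ *crossing* if it meets at least two blocks. If $x,y\in C$ lie in different blocks, then
$$w\bigl(\{F\in\mathcal E:\{x,y\}\subseteq F\subseteq C\}\bigr)\ge(1/4-\varepsilon)2^{d(C)}\ge2^{d(C)}/8. \tag{9}$$
Hence $\sum_{C\text{ crossing}}2^{d(C)}\le8L$. Together with (8), this shows that there are at most $10L$ crossing parts.

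Each non-crossing part $C$ lies in a block $B(C)$, and these blocks are distinct. Call the remaining blocks *unmatched*. There are as many unmatched blocks as crossing parts. Therefore
$$\sum_{C\text{ non-crossing}}\bigl(|B(C)|-|C|\bigr)=\sum_{C\text{ crossing}}d(C)-\sum_{B\text{ unmatched}}d(B)\le8L+2L.$$
So at most $10L$ non-crossing parts differ from their blocks, which proves the assertion. It also follows that a crossing part meets at most $20L$ blocks.

**Step 3: most blocks belong to $\mathcal F$.** Apply Theorem 6 with $U=B_1\cup B_2$. By Step 2, all but at most $20L+2$ blocks are parts of the resulting partition and are disjoint from $U$. These blocks lie in $\mathcal F$. By (8), the set
$$R=\{i:B_i\in\mathcal F\text{ and }d(B_i)\ge0\}$$
has size at least $r-22L-2\ge r/2$.

**Step 4: choosing two blocks.** Let $\mathcal E'$ consist of the members of $\mathcal E$ that meet at most $20L$ blocks. Let $e_i$ be the weight of the members of $\mathcal E'$ that meet $B_i$. Let $e_{ij}$ be the weight of those that meet both $B_i$ and $B_j$. Then
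$$\sum_ie_i\le20L^2,\qquad\sum_{i\ne j}e_{ij}\le400L^3.$$
There are at least $r^2/5$ ordered pairs of distinct elements of $R$. Applying Markov's inequality to a uniformly random such pair, we find distinct $i,j\in R$ with
$$e_i,e_j\le160L^2/r,\qquad e_{ij}\le8000L^3/r^2. \tag{10}$$

**Step 5: a partition with very small parts.** Apply Theorem 6 with $U=B_i\cup B_j$, and let $\mathcal C$ be the resulting good partition.

No part of $\mathcal C$ is contained in $U$. Otherwise $B_i$, $B_j$ and the sets $C\setminus U$ for the other $r-1$ parts would be $r+1$ members of $\mathcal F$ covering $[n]$. Thus every part that meets $B_i$ or $B_j$ is crossing. By Step 2, the sets counted in (9) for such a part belong to $\mathcal E'$.

Put
$$\lambda=\Bigl\lfloor\log\frac r{1280L^2}\Bigr\rfloor=\log r-O(\log\log r),$$
which is at least $2$ since $r$ is large. By (9) and (10), each $C\in\mathcal C$ satisfies the following.

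* If $C$ meets $B_i$ or $B_j$, then $2^{d(C)}\le1280L^2/r$, so $d(C)\le-\lambda$.
* If $C$ meets both, then $2^{d(C)}\le64000L^3/r^2\le(1280L^2/r)^2$, so $d(C)\le-2\lambda$.

Since $d(B_i),d(B_j)\ge0$, neither block fits inside a single part of $\mathcal C$. Choose two parts that meet $B_i$ and two parts that meet $B_j$. A part chosen for both blocks has $d\le-2\lambda$. So we have chosen at most four distinct parts, and their values of $d$ sum to at most $-4\lambda$.

In the list of sizes of the parts of $\mathcal C$, replace the size of each chosen part by $q$. The resulting $r$ integers have sum at least $n+4\lambda$. By the definition and monotonicity of $g$,
$$\sum_{C\in\mathcal C}2^{|C|}+4\cdot2^q\ge g(n+4\lambda).$$
Now (7) and (1) give
$$|\mathcal F|\ge g(n+4\lambda)-5\cdot2^q\ge g(n+4\lambda-5).$$
Since $4\lambda-5=4\log k-O(\log\log k)$, this proves the lower bound. The formula for multiples of $k-1$ follows from the two bounds and (1). ∎

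## References

[1] J. Balogh, C. Chen, K. Hendrey, B. Lund, H. Luo, C. Tompkins and T. Tran, Maximal 3-wise intersecting families, *Combinatorica* 43 (2023); arXiv:2110.12708.

[2] I. Dinur and E. Goldenberg, Locally testing direct product in the low error range, *Proc. FOCS* (2008).

[3] I. Dinur and S. Safra, On the hardness of approximating minimum vertex cover, *Ann. of Math.* 162 (2005).

[4] D. Ellis and B. Sudakov, Generating all subsets of a finite set with disjoint unions, *J. Combin. Theory Ser. A* 118 (2011); arXiv:1010.4877.

[5] P. Erdős and D. J. Kleitman, Extremal problems among subsets of a set, *Discrete Math.* 8 (1974).

[6] P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960).

[7] E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, *Combinatorica* 18 (1998).

[8] R. Impagliazzo, V. Kabanets and A. Wigderson, New direct-product testers and 2-query PCPs, *SIAM J. Comput.* 41 (2012).

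[9] B. Janzer, A note on saturation for $k$-wise intersecting families, arXiv:2111.12021.

[10] D. J. Kleitman and J. Spencer, Families of $k$-independent sets, *Discrete Math.* 6 (1973).

[11] H. Luo, preprint on the minimum size of maximal $k$-wise intersecting families. (The bound is quoted from memory and is not used in any proof here.)

[12] L. Russo, An approximate zero-one law, *Z. Wahrsch. Verw. Gebiete* 61 (1982).
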